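\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the embedded Calabi-Yau theorem\\
for finite genus and countably many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks, P\'erez and Ros proved that a complete embedded minimal surface in $\R^3$ with finite
genus, compact boundary and infinitely many ends is proper exactly when its set of limit ends is
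countable, and that it then has one or two limit ends and is parabolic. We give a shorter proof
of their theorem. We first show that a nonproper simple limit end lies in a halfspace. A single
capacity estimate for the height function then yields both properness and parabolicity, with no
need for an asymptotic description of the end.

\smallskip\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05.

\noindent{\it Key words and phrases:} Embedded Calabi-Yau problem, proper minimal surface,
limit end, injectivity radius, capacity.
\end{abstract}

\section{Introduction.}

The Calabi-Yau problem asks how small a region of $\R^3$ can contain a complete minimal surface.
For proper surfaces, the Halfspace Theorem of Hoffman and Meeks~\cite{hm} shows that only planes
fit in a halfspace. For embedded surfaces, the question has therefore become whether
completeness forces properness. Colding and Minicozzi~\cite{cmcy} proved that it does when the
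topology is finite, and Meeks and Rosenberg~\cite{mr06} proved that it does when the injectivity
radius is positive. The following is expected~\cite{mpr}.

\begin{conjecture}
Completeness implies properness for connected embedded minimal surfaces in $\R^3$ with finite
genus and compact boundary.
\end{conjecture}

Meeks, P\'erez and Ros settled the case of countably many ends. Our purpose is to give a simpler
proof of their main result, Theorem~1.3 in~\cite{mpr}. The terms used are recalled in
Section~\ref{sec2}, and a compact boundary is always allowed to be empty.

\begin{theorem}[Meeks, P\'erez, Ros]\label{main}
Let $M\subset\R^3$ be a connected, complete, embedded minimal surface with compact boundary,
finite genus and infinitely many ends.
\begin{enumerate}
\item The number of simple limit ends of $M$ is at most two.
\item $M$ is proper if and only if its number of limit ends is one or two.
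\item If the set of limit ends of $M$ is countable, then:
\begin{enumerate}[(A)]
\item There are one or two limit ends.
\item $M$ is proper.
\item When there are two limit ends, every annular end is planar.
\item When $\partial M=\varnothing$, there are two limit ends and $M$ is recurrent.
\item When $\partial M\neq\varnothing$, the harmonic measure of $\partial M$ is full.
\end{enumerate}
\end{enumerate}
\end{theorem}

We will deduce it from the following statement about a single end.

\begin{theorem}\label{end}
Let $M\subset\R^3$ be a connected, complete, embedded minimal surface with compact boundary.
Every simple limit end of $M$ of genus zero has a properly embedded representative that is
conformally $\{0<|z|\le1\}$ minus a sequence converging to $0$.
\end{theorem}

The only earlier proof that we know is the one in~\cite{mpr}; see also the survey~\cite{pe}. It
obtains properness by excluding, one at a time, each shape and each topological position that a
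small neck could have. A longer second analysis then describes the whole end as a chain of pieces
modeled on catenoids or on a Riemann example. The bound on the number of simple limit ends and
the conformal type are read off from this description.

Our proof has two steps. In Section~\ref{sec3} we show by a barrier argument, which uses no
information on the shape of the necks, that a nonproper end lies in a halfspace. As a result,
whether or not the end is proper, we may assume that the height function is subharmonic once the
annular ends are filled in. In Section~\ref{sec4} we observe that a curve around the limit end
then bounds the capacity of the end by its length divided by its height, and that necks make this
ratio small. So the capacity vanishes. For a nonproper end this contradicts the bound on the
height, and for a proper end it gives the conformal type. The finer geometric description in
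Theorem~1.6 of~\cite{mpr} is not needed, and we do not reprove it.

No result of~\cite{mpr} is used. The deep results that we quote are stated in
Section~\ref{sec2}. They are also inputs to~\cite{mpr}, the main one being the compactness
theorem for planar domains in~\cite{cm5,mprb}. Several ideas are borrowed as well.
From~\cite{mpr} we take the rescaling by the injectivity radius, the distinction between curves
that do and do not surround the limit end, the use of the maximum principle to make necks
vertical, and the use of the L\'opez-Ros deformation on catenoidal necks. Stable planes through
points where necks pinch appear in~\cite{cm5} for surfaces that are proper in expanding balls,
and Section~3 of~\cite{mpr} contains the special case of our Proposition~\ref{plane} in which the
necks bound graphs. Other sources are indicated where they are used.

\section{Preliminaries on ends, barriers and limits.}\label{sec2}

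We write $\B(p,r)$ for an open ball of $\R^3$, $\B(r)=\B(0,r)$, and $\rho=\sqrt{x_1^2+x_2^2}$.
On a surface, $d$ is the intrinsic distance and $I$ is the injectivity radius function, which by
convention is at most the distance to the boundary. On a complete minimal surface, if $I(x)$ is
less than the distance to the boundary, then $x$ is the base point of a simple, noncontractible
geodesic loop of length $2I(x)$. Two surfaces {\it cross} if they meet transversely at an
interior point. Minimal surfaces that meet at an interior point either cross or coincide near it.

\subsection{Ends.}

The ends of a connected surface form a compact metrizable space. Its nonisolated points are the
{\it limit ends}, and a limit end is {\it simple} if it is isolated among the limit ends. A
{\it representative} of an end is a closed connected subdomain with compact boundary that
contains that end. An isolated end of genus zero is {\it annular}.

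A {\it horizontal graphical end} is a minimal graph $x_3=\beta\log\rho+c+O(1/\rho)$ over the
exterior of a disk. We call $\beta$ its {\it growth}, and the end is planar if $\beta=0$. Such an
end is conformally a punctured disk and has vertical flux. Every complete embedded minimal end of
finite total curvature has this form after a rotation, and two disjoint ones are parallel. We use
the following theorem of Colding and Minicozzi~\cite{cmcy} and Collin~\cite{col}; see~\cite{mp}
for surfaces with boundary.

\begin{enumerate}[({A}1)]
\item A connected, complete, embedded minimal surface with compact boundary and finite topology
is proper. If it has at least two ends, then it has finite total curvature.
\end{enumerate}

Let $M$ be as in Theorem~\ref{end}. A simple limit end of genus zero has a smooth representative
$E\subset\Int(M)$ that is diffeomorphic to a closed disk minus its center and minus a sequence
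converging to the center. By (A1), after a rotation all annular ends of $M$ are horizontal
graphical ends. Filling in the annular ends of $E$ gives a Riemann surface $A$ homeomorphic to
$\{0<|z|\le1\}$. We keep the notation $M,E,A$ until the end of Section~\ref{sec4}.

A Jordan curve $\g\subset\Int(E)$ is {\it essential} if it is noncontractible in $A$. Its
{\it inner domain} $\Omega(\g)$ is the compact subdomain of $A$ bounded by $\g\cup\partial E$ if
$\g$ is essential, and by $\g$ otherwise. The following properties are immediate.

\begin{enumerate}[({A}1)]
\setcounter{enumi}{1}
\item If $K\subset A$ is compact, then $K\cap E$ is proper in $\R^3$, and
$I\ge c\,\dist_{\R^3}(\cdot,\partial E)$ on $K\cap E$ for some $c>0$.
\item An inessential curve has vertical flux, by the divergence theorem.
\item Let $\g_n$ diverge in $A$. If the $\g_n$ are essential, then their inner domains exhaust
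$A$. If they are inessential, then their inner domains diverge in $A$.
\end{enumerate}

\subsection{Barriers.}

We will use Schoen's curvature estimate for two-sided stable minimal surfaces~\cite{sch} and the
following facts.

\begin{enumerate}[(B1)]
\item A connected two-sided stable minimal surface that is complete and has compact boundary has
finite total curvature~\cite{fc}. One that has no boundary and is complete, or complete away from
one point of $\R^3$, is a plane, possibly punctured (\cite{fcs} and Lemma~3.3 in~\cite{mprs}).
\item A properly immersed minimal surface with compact boundary that lies in a region
$\{|x_3|\le C\log(2+\rho)\}$ has finitely many ends (Lemma~2.1 in~\cite{ckmr}).
\item On a minimal surface, $|\Delta\log\rho|\le|\nabla x_3|^2/\rho^2$ (Lemma~2.2
in~\cite{ckmr}), and $\log|x|$ is subharmonic.
\item Two disjoint properly immersed minimal surfaces without boundary in $\R^3$ are
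planes~\cite{hm}.
\end{enumerate}

The next lemma is the standard barrier construction of~\cite{msy,my}.

\begin{lemma}\label{sep}
Let $B$ be an open ball. Let $\Sigma$ be a minimal surface properly embedded in $\R^3-B$,
transverse to $\partial B$ and with $\partial\Sigma\subset\partial B$. Given two unbounded
components $\Sigma_1,\Sigma_2$ of $\Sigma$, there is a two-sided stable minimal surface $S$,
properly embedded in $\R^3-\ov B$, that does not cross $\Sigma$ and meets every path from
$\Sigma_1$ to $\Sigma_2$ in $\R^3-\ov B$. In particular, $S$ meets every larger sphere concentric
with $\partial B$.
\end{lemma}

\begin{proof}
Each component of $\Sigma$ separates the simply connected space $\R^3-\ov B$. Let $X$ be the side
of $\Sigma_1$ not containing $\Sigma_2$, and let $Y$ be the component of $\R^3-(\ov B\cup\Sigma)$
adjacent to $\Sigma_1$ on the other side. In larger and larger shells around $B$, minimize the
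relative perimeter among sets that contain $X$ and are contained in $X\cup\ov Y$. Let $S$ be the
boundary in $\R^3-\ov B$ of a limit of minimizers. As the obstacles are minimal, regularity
theory and the maximum principle show that each component of $S$ is smooth and stable, and is
either contained in $\Sigma$ or disjoint from it. By construction $S$ meets the stated paths.
\end{proof}

Let $N$ be a properly embedded minimal surface with compact boundary, not necessarily connected.
Let $G$ be a horizontal graphical end that is contained in $N$ or disjoint from it, and extend
$G$ to a continuous graph over the whole plane. Each limit end of $N$ has a representative
disjoint from this graph, so it lies either {\it above} or {\it below} $G$. The next lemma is
essentially contained in~\cite{ckmr,fm}. We include the proof because $N$ has boundary.

\begin{lemma}\label{order}
Let $N,G$ be as above, and let $G'$ satisfy the same assumptions as $G$.
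\begin{enumerate}
\item A limit end above $G$ is also above $G'$, and $x_3$ is unbounded from above on its
representatives.
\item If a simple limit end of genus zero lies above $G$, then $G$ has nonpositive growth.
\item At most one limit end lies on each side of $G$.
\end{enumerate}
Moreover, every properly embedded minimal surface with compact boundary has at most two limit
ends.
\end{lemma}

\begin{proof}
Item~1 follows from (B2).

Suppose item~2 fails, so that $G$ has growth $\beta>0$. Then $x_3$ is proper and bounded below on
a representative of the limit end. On this representative, $\int_{\{x_3=t\}}|\nabla x_3|$ is
finite and independent of $t$ for large $t$. But each of its infinitely many annular ends has
growth at least $\beta$, and so contributes at least $2\pi\beta$ once $t$ is large enough. This
is a contradiction.

Suppose two limit ends lie above $G$. Choose a large ball $B$ such that they belong to different
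components $\Sigma_1,\Sigma_2$ of $\Sigma=(N\cup G)-B$, and let $S$ be given by Lemma~\ref{sep}.
By (B1), outside a larger ball $S$ consists of finitely many graphical ends. They are horizontal
because they do not cross $G$. By item~1, both limit ends lie above all of them. Hence $\Sigma_1$
and $\Sigma_2$ can be joined in $\R^3-\ov B$ without meeting $S$, which is impossible. By
symmetry, item~3 follows.

Finally, if $N$ has at least two limit ends, then Lemma~\ref{sep} and (B1) provide a graphical
end that does not cross $N$. Rotate it to be horizontal and apply item~3.
\end{proof}

We also need a known application of the L\'opez-Ros deformation~\cite{lr,pr}.

\begin{lemma}\label{lr}
Let $\Delta$ be a connected, properly embedded minimal surface of genus zero with finitely many
ends, all horizontal and graphical. Suppose that $\partial\Delta$ is one strictly convex curve in
a horizontal plane, and that $\Delta$ lies below this plane and meets it transversely. Then
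$\Delta$ is an annulus.
\end{lemma}

\begin{proof}
All fluxes of $\Delta$ are vertical. So if $(g,dh)$ are its Weierstrass data, then
$(\lambda g,dh)$ define a minimal immersion $X_\lambda$ for each $\lambda>0$. The function $x_3$
and the argument of $g$ do not depend on $\lambda$. Hence the boundary remains an embedded convex
curve, the interior remains strictly below it, and each end remains graphical with the same
growth.

The set of $\lambda$ for which $X_\lambda$ is an embedding contains $1$. It is closed by the
maximum principle. It is open because disjoint ends of equal growth have different constant
terms, by the maximum principle at infinity~\cite{lar}. Thus every $X_\lambda$ is an embedding.

On the other hand, a planar end or an interior point with vertical normal forces $X_\lambda$ to
have self-intersections for some $\lambda$~\cite{lr,pr}. Therefore $x_3$ is proper on $\Delta$
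and has no critical points, and $\Delta$ is an annulus.
\end{proof}

\subsection{Limits.}

We use two estimates of Colding and Minicozzi, Proposition~1.1 in~\cite{cmcy} and Corollary~0.4
in~\cite{cm4}. There are universal constants $\delta_0,\ve_0>0$ and $c_0>1$ with the following
properties.

\begin{enumerate}[(C1)]
\item If $\Sigma$ is an embedded minimal surface and $I(x)>r$, then the component of
$\Sigma\cap\ov\B(x,\delta_0r)$ through $x$ is a compact disk contained in the intrinsic ball of
radius $r/2$ about $x$.
\item If two disjoint compact embedded minimal disks in $\ov\B(c_0r)$ have boundary in
$\partial\B(c_0r)$ and both meet $\B(\ve_0r)$, then the components of their intersections with
$\B(r)$ that meet $\B(\ve_0r)$ have second fundamental form of norm at most $1/r$.
\end{enumerate}

The following consequence is implicit in~\cite{cmcy,mr06}.

\begin{lemma}\label{flat}
Let $\Sigma_n,\Sigma_n'$ be disjoint embedded minimal surfaces, and let $x_n\in\Sigma_n$ and
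$x_n'\in\Sigma'_n$ converge to the same point. Suppose that for each $R$ there is $c(R)>0$ such
that, for large $n$, $I\geq c(R)$ on the intrinsic balls of radius $R$ about $x_n$ and $x'_n$.
Then a subsequence of the pointed surfaces $(\Sigma_n,x_n)$ converges smoothly to a plane.
\end{lemma}

\begin{proof}
Fix $R$, and consider the intrinsic balls of radius $2R$. By (C1) and (C2), wherever these two
balls come sufficiently close, both are graphs of a definite size over a common plane, with
bounded curvature. The difference of the two graphs has a sign and satisfies Harnack's
inequality. Start at $x_n$ and repeat this a number of times that does not depend on $n$. We find
that on the ball of radius $R$ about $x_n$ the curvature is bounded and the separation from the
other sheet tends to zero.

So a subsequence converges to a complete minimal immersion. On its universal cover, the
normalized separations converge to a positive Jacobi function. The limit is therefore stable, and
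it is a plane by (B1).
\end{proof}

The next statement is the genus zero case of Theorem~2.2 in~\cite{mprb}, combined with the
classification of properly embedded minimal planar domains~\cite{col,lr,mprp,mr05}. Its last
assertion is Theorem~0.9 in~\cite{cm5}.

\begin{theorem}\label{cpt}
Let $W=\varnothing$ or $W=\{0\}$. Let $M_n$ be connected minimal surfaces of genus zero with
compact boundary, properly embedded in $\R^3-W$. Suppose that on each compact subset of $\R^3-W$
their injectivity radius functions are uniformly bounded away from zero for large $n$. Then a
subsequence converges in $\R^3-W$ in one of the following ways:
\begin{enumerate}
\item Smoothly, to a lamination by parallel planes.
\item Smoothly and with multiplicity one, to a helicoid, a catenoid or a Riemann example.
\item To a foliation of $\R^3$ by parallel planes, smoothly away from one or two lines orthogonal
to the planes. Such a limit is called a parking garage, and the lines are its columns.
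\end{enumerate}
Suppose further that $W=\varnothing$, that $M_n\subset\ov\B(r_n)$ has boundary in
$\partial\B(r_n)$ with $r_n\to\infty$, and that a fixed ball meets each $M_n$ in some component
that is not a disk. Then in case~3 there are two columns, around which the $M_n$ form oppositely
handed double spiral staircases.
\end{theorem}

We recall two standard properties of these limits.

\begin{enumerate}[(D1)]
\item A Riemann example has infinitely many parallel planar ends. Apart from a discrete set of
exceptions, each plane parallel to the ends meets the surface in one circle. There are planar
ends on both sides of this circle, and its flux is not orthogonal to the plane~\cite{mprp}.
\item In a two-column parking garage, let $\sigma$ be the segment joining the columns in a leaf
$P$. Then $M_n$ contains a Jordan curve, called a {\it connection loop}, formed by two arcs on
consecutive sheets that converge smoothly to the interior of $\sigma$ and two arcs near the
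columns whose lengths tend to zero. The fluxes of these loops converge to a nonzero vector
parallel to $P$. See~\cite{mprl}, or the proof of item~3 of Theorem~1.5 in~\cite{mt}.
\end{enumerate}

From Theorem~\ref{cpt} we derive the version of the local picture theorem~\cite{mprl} that we
need. Note that $E$ is not assumed to be proper.

\begin{proposition}\label{model}
Let $E_n$ be translated and rescaled copies of $E$ with $0\in E_n$ and $I(0)=1$. Suppose that
$I\ge1/4$ on the intrinsic ball of radius $R_n$ about $0$, where $R_n\to\infty$. After passing to
a subsequence, there are $r_n\to\infty$ with the following properties.
\begin{enumerate}
\item The component $K_n$ of $E_n\cap\ov\B(r_n)$ through $0$ is compact, and the $K_n$ converge
to a catenoid, a Riemann example or a two-column parking garage.
\item If the limit is a catenoid and $I\geq1/4$ on all of $E_n\cap\B(R_n)$, then $E_n-K_n$ leaves
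every compact subset of $\R^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $r$. We claim that the components of $E_n\cap\ov\B(r)$ through $0$ have bounded diameter with
respect to $d$. If not, they contain paths that start at $0$ and end on first reaching intrinsic
distance $k_n$, where $k_n\to\infty$ and $k_n\le R_n/2$. By the pigeonhole principle, these paths
contain points $a_n,b_n$ with $d(a_n,b_n)\to\infty$ and $|a_n-b_n|\to0$. By Lemma~\ref{flat}, the
intrinsic ball of radius $3r$ about $a_n$ is almost a flat disk. Its boundary then lies outside
$\ov\B(r)$, so the path cannot leave it to reach $b_n$. This proves the claim.

Hence if $r_n\to\infty$ slowly enough, then $K_n$ is compact, $I\geq1/4$ on $K_n$, and
Theorem~\ref{cpt} applies. The noncontractible geodesic loop of length $2$ at the origin excludes
case~1, the helicoid, and the garage with one column. This proves item~1.

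For item~2, suppose that $z_n\in E_n-K_n$ is a bounded sequence. The claim also applies at $z_n$.
So, after decreasing $r_n$, we may apply Theorem~\ref{cpt} to the component $K_n'$ of
$E_n\cap\ov\B(r_n)$ through $z_n$. The limit contains a plane or a nonflat properly embedded
minimal surface. This surface cannot cross the catenoid, since $K_n\cap K_n'=\varnothing$. By
(B4) it is the catenoid itself. Lemma~\ref{flat}, applied to $K_n$ and $K_n'$, now says that the
catenoid is flat, which is absurd.
\end{proof}

\section{A nonproper simple limit end lies in a halfspace.}\label{sec3}

\begin{definition}
A point $p\in\R^3$ is an {\it accumulation point} of $E$ if it is the limit of a sequence $x_n$
that diverges in $E$. It is {\it singular} if the sequence can be chosen with $I(x_n)\to0$.
\end{definition}

\begin{proposition}\label{plane}
The horizontal plane through a singular point is disjoint from $\Int(M)$. If there are no
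singular points, then the same holds for every accumulation point.
\end{proposition}

The proof uses the strong maximum principle for limits of minimal surfaces with no bound on area
or curvature. This is a special case of a result in~\cite{wh}, and Hopf's argument proves it
directly.

\begin{lemma}\label{hopf}
Let $U$ be an open ball centered on a plane $P$. Let $Y_n$ be minimal surfaces without boundary,
properly embedded in $U$, that converge as closed subsets of $U$ to a set $Y$ lying weakly on one
side of $P$. If $Y$ meets $P$, then $Y\supset P\cap U$.
\end{lemma}

\begin{proof}
Otherwise there is an open round disk in $P$, with closure in $U$, that misses $Y$ and has a
point $z\in Y$ on its boundary. Choose coordinates in which this disk is $\{\rho<a,\ x_3=0\}$ and
$Y\subset\{x_3\ge0\}$. Take $b>a$ and $\eta>0$ such that
$Q=\{a/2\le\rho\le b,\ |x_3|\le\eta\}$ lies in $U$ and the inner wall of $Q$ misses $Y$. By (B3),
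\[
f=-x_3+\delta\left(\frac{2x_3^2}{a^2}-\log\frac{\rho}{a}\right)
\]
is subharmonic on $Y_n\cap Q$ for every $\delta>0$. For small $\delta$ we have $f<0$ on the
compact set $Y\cap\partial Q$, while $f(z)=0$. This contradicts the maximum principle on
$Y_n\cap Q$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plane}]
It suffices to find some plane $P$ through the given point $p$ that $M$ does not cross. Indeed,
$M$ is not flat, so $P$ is then disjoint from $\Int(M)$. Being disjoint from the annular ends,
$P$ is horizontal.

Suppose first that there are no singular points, and let $x_n\to p$ diverge in $E$. We may assume
that $d(x_n,x_{n+1})\to\infty$. Lemma~\ref{flat} applies to disjoint intrinsic balls about $x_n$
and $x_{n+1}$, and gives a plane through $p$. This plane is a limit of disks that diverge in the
embedded surface $M$, so $M$ does not cross it.

Now let $p$ be singular, and translate so that $p=0$.

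\medskip\noindent{\it Step 1: Disjoint subdomains whose boundaries shrink to $0$.}
There are simple noncontractible geodesic loops $\g_n\subset E$ that shrink to $0$ and diverge in
$E$. By (A2) they diverge in $A$. By (A4), after passing to a subsequence one of two cases holds.
\begin{itemize}
\item The $\g_n$ are inessential and have disjoint inner domains. We set
$\Sigma_n=\Omega(\g_n)\cap E$.
\item The $\g_n$ are essential, disjoint and nested, with an annular end between any two. We let
$\Sigma_n$ be the part of $E$ between $\g_{2n}$ and $\g_{2n+1}$.
\end{itemize}
In both cases the $\Sigma_n$ are pairwise disjoint, connected, noncompact and proper. They
diverge in $M$, and $\partial\Sigma_n\to0$.

\medskip\noindent{\it Step 2: The plane $P$.}
Choose generic $\ve_n\to0$ with $\partial\Sigma_n\cup\partial\Sigma_{n+1}\subset\B(\ve_n)$. Apply
Lemma~\ref{sep} to $(\Sigma_n\cup\Sigma_{n+1})-\B(\ve_n)$. We get a stable surface $S_n$ that
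does not cross $\Sigma_n$ and meets $\partial\B(r)$ for all $r>\ve_n$. By the curvature estimate,
a subsequence of the $S_n$ converges to a lamination of $\R^3-\{0\}$ whose leaves have stable
universal covers. The leaves are flat by (B1). The lamination is closed and meets every sphere
about $0$, so it contains $P-\{0\}$ for some plane $P$ through $0$.

Let $U$ be a small ball centered on $P$, with $0\notin\ov U$. Then $S_n$ contains graphs that cut
$U$ in two and converge to $P\cap U$. Each component of $\Sigma_n\cap U$ lies weakly on one side
of such a graph. Lemma~\ref{hopf} therefore gives:
\begin{enumerate}[$(\star)$]
\item If components $Y_n$ of $\Sigma_n\cap U$ contain points converging to a point of $P\cap U$,
then every subsequential limit of the $Y_n$ contains $P\cap U$.
\end{enumerate}

\noindent{\it Step 3: The $\Sigma_n$ accumulate on all of $P$.}
Pass to a subsequence so that the $\Sigma_n$ converge as closed sets to a set $Z$. By $(\star)$,
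$Z\cap(P-\{0\})$ is open and closed in $P-\{0\}$. Suppose that it is empty.

Since $Z$ meets every sphere about $0$, there is a nonzero linear function $u$, vanishing on $P$,
such that $0$ lies in the closure of $Z^+=Z\cap\{u>0\}$. By compactness there is $c>0$ with
$u\ge c$ on $Z^+\cap\partial\B(1)$. Fix $r\in(0,1)$ and $\delta>0$. For large $n$, the compact
set $\Sigma_n\cap\{r\le|x|\le1\}$ misses $P$. Apply the maximum principle to the subharmonic
function $\delta\log|x|-u$ on its part in $\{u>0\}$, and let $n\to\infty$. This gives
\[
\delta\log|z|-u(z)\le\max\{\delta\log r,\,-c\}\qquad\text{for }z\in Z^+,\ r<|z|<1.
\]
Letting $r\to0$ and then $\delta\to0$, we get $u\ge c$ on $Z^+\cap\B(1)$. This is impossible, as
$0$ lies in the closure of $Z^+$. Hence $Z\supset P$.

\medskip\noindent{\it Step 4: $M$ does not cross $P$.}
Otherwise $M$ meets $P$ transversely at some interior point $y\ne0$. A compact disk $D\subset M$
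then cuts a small ball $U$ about $y$ in two, and $P\cap U$ has points on both sides of $D$. For
large $n$, $\Sigma_n$ is disjoint from $D$. Choose $y'\in(P\cap U)-D$. By Step~3, there are
components $Y_n$ of $\Sigma_n\cap U$ containing points that converge to $y'$. They all lie on the
same side of $D$ as $y'$, which contradicts $(\star)$.
\end{proof}

\section{The proof of Theorem~\ref{end}.}\label{sec4}

Set $m=\max_{\partial E}x_3$ and $T=\sup_Ex_3\in[m,\infty]$.

\begin{definition}
$E$ is {\it ascending} if $T>m$ and all its annular ends have nonpositive growth.
\end{definition}

If $E$ is ascending, then $x_3$ extends to a subharmonic function on $A$. The extension is
harmonic across the planar ends and equals $-\infty$ at the other annular ends. The maximum
principle and (A4) give the following.

\begin{enumerate}[(E)]
\item If the Jordan curves $\g_n$ diverge in $A$, then $x_3\le\max_{\g_n}x_3$ on $\Omega(\g_n)$
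for large $n$. If they are also essential, then $\max_{\g_n}x_3\to T$.
\end{enumerate}

\subsection{Necks force zero capacity.}

\begin{lemma}\label{cap}
Let $E$ be ascending. Suppose there are essential curves $\g_n$ with $t_n=\min_{\g_n}x_3>m$ and
\[
\frac{\length(\g_n)}{t_n-m}\longrightarrow0 .
\]
Then $A$ is conformally $\{0<|z|\le1\}$, and $T=\infty$.
\end{lemma}

\begin{proof}
Define $v_n=\min\{1,(x_3-m)^+/(t_n-m)\}$ on $\Omega(\g_n)$, and $v_n=1$ on the rest of $A$. This
Lipschitz function vanishes on $\partial E$ and near the poles of $x_3$ in $\Omega(\g_n)$, and it
equals $1$ on $\g_n$. With $\eta$ the outer conormal, the divergence theorem gives
\[
\int_A|\nabla v_n|^2=\frac1{t_n-m}\int_{\Omega(\g_n)}\langle\nabla v_n,\nabla x_3\rangle
=\frac1{t_n-m}\int_{\g_n}\frac{\partial x_3}{\partial\eta}
\le\frac{\length(\g_n)}{t_n-m}.
\]
Now $A$ is conformally $\{a<|z|\le1\}$ for some $a\in[0,1)$. If $a>0$, each $v_n$ would have
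energy at least $2\pi/\log(1/a)$. Hence $a=0$.

A subharmonic function on the punctured disk that is bounded above cannot exceed its maximum on
the unit circle. Since $T>m$, we conclude that $T=\infty$.
\end{proof}

\begin{proposition}\label{neck}
Let $E$ be ascending. Suppose there are points $q_n\in E$ and closed balls $\ov\B(q_n,s_n)$ that
miss $\partial E$, contain no singular points, and satisfy $s_n/I(q_n)\to\infty$. Then $A$ is
conformally $\{0<|z|\le1\}$, and $T=\infty$.
\end{proposition}

\begin{proof}
By hypothesis, $I$ has a positive infimum on $E\cap\ov\B(q_n,s_n)$. Choose a point $p_n$ in this
set at which $(s_n-|x-q_n|)/I(x)$ is at least half of its supremum. Put $\ell_n=I(p_n)$ and
$\delta_n=(s_n-|p_n-q_n|)/2$. Then
\[
\delta_n/\ell_n\to\infty,\qquad I\ge\ell_n/4\quad\text{on }E\cap\B(p_n,\delta_n).
\]
So both items of Proposition~\ref{model} apply to $E_n=(E-p_n)/\ell_n$.

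Let $v$ be a unit vector along the axis of the limit catenoid, normal to the ends of the limit
Riemann example, or along the columns of the limit garage. Set $P_s=\{\langle x,v\rangle=s\}$.
For each $s$ outside a discrete set, we get Jordan curves $\g_n^s\subset E$ whose rescalings
converge into $P_s$. In the first two cases these are the sections by $P_s$ that converge to a
circle, and in the third they are connection loops.

For fixed $s$, these curves have length $O(\ell_n)$ and lie within distance $O(\ell_n)$ of $p_n$.
They are noncontractible in $E$ because they have nonzero flux. Along them we thus have
$I=O(\ell_n)=o(\dist_{\R^3}(\cdot,\partial E))$, so they diverge in $A$ by (A2).

\medskip\noindent{\it Step 1: $v$ is vertical.}
After passing to a subsequence, the rescaled inner domains of the $\g^s_n$ accumulate on half of
the catenoid, on a planar end of the Riemann example, or on the whole plane $P_s$ of the garage.
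This is clear in the first two cases. In the third, let $\sigma\subset P_s$ be as in (D2). Any
point of $P_s-\sigma$ is the endpoint of a path that leaves the midpoint of $\sigma$ on a
prescribed side and never returns to $\sigma$. Such a path lifts to a path in the surface that
starts on $\g_n^s$, enters its inner domain and does not meet $\g_n^s$ again.

By (E), $x_3$ is bounded above on the accumulation set. In each of the three cases this forces
$v$ to be vertical. We take $v=(0,0,1)$.

\medskip\noindent{\it Step 2: For each $s$, the curve $\g_n^s$ is essential when $n$ is large.}
For a Riemann example or a garage, the flux of $\g_n^s$ is not vertical, by Step~1 and (D1) or
(D2). So the claim follows from (A3).

For a catenoid, $\g_n^s$ is a strictly convex horizontal curve. By item~2 of
Proposition~\ref{model} and the multiplicity one convergence, it bounds an open horizontal disk
$D_n$ that is disjoint from $E$. Suppose that $\g_n^s$ is inessential for infinitely many $n$. By
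(E), $\Delta_n=\Omega(\g_n^s)\cap E$ lies below the plane of $D_n$, so it is an annulus by
Lemma~\ref{lr}. Thus $\Delta_n\cup D_n$ is a properly embedded topological plane.

The set $E-\Delta_n$ is connected and disjoint from this topological plane. It contains points
higher than $D_n$, namely those on the upper half of the neck. So it lies entirely on the upper
side of $\Delta_n\cup D_n$, and the end of $\Delta_n$ is lower than every other annular end of
$E$. At most one end has this property, but the $\Delta_n$ diverge in $A$ by (A4). This
contradiction proves the claim.

\medskip\noindent{\it Step 3: The necks are high compared with their size.}
Fix an admissible value $s_0$. Set $\g_n=\g_n^{s_0}$ and $t_n=\min_{\g_n}x_3$. For any admissible
$s<s_0$, Step~2 and (E) give $\max_{\g_n^s}x_3>m$ for large $n$. Hence
\[
t_n-m\ \ge\ t_n-\max_{\g_n^s}x_3\ =\ (s_0-s+o(1))\,\ell_n .
\]
As $s$ can be arbitrarily negative, $(t_n-m)/\ell_n\to\infty$. Since $\length(\g_n)=O(\ell_n)$,
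Lemma~\ref{cap} applies.
\end{proof}

\subsection{The end is proper.}

Suppose that $E$ is not proper. By Proposition~\ref{plane}, some accumulation point lies on a
horizontal plane $P$ that is disjoint from $\Int(M)$. After a reflection, $\Int(M)$ lies below
$P$. Then $P=\{x_3=T\}$, the annular ends have nonpositive growth, and $m<T$. So $E$ is ascending
and $T<\infty$. We distinguish two cases.

\medskip\noindent{\it Case 1: $I(q_n)\to0$ for some sequence $q_n$ that diverges in $E$.}
Let $p_n$ maximize $(1-d(x,q_n))/I(x)$ on the closed intrinsic unit ball about $q_n$. Then
$\ell_n=I(p_n)\le I(q_n)\to0$, and item~1 of Proposition~\ref{model} applies to
$(E-p_n)/\ell_n$. On each of the three possible limits, $x_3$ is unbounded in both directions.
Hence there are $s_n\to0$ with $s_n/\ell_n\to\infty$ such that $E$ has points both higher and
lower than the ball $\ov\B(p_n,s_n)$.

Every horizontal plane meeting this ball meets $E$. By Proposition~\ref{plane}, the ball contains
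no singular points. Any subsequential limit of the $p_n$ is singular, and so does not lie on
$\partial E\subset\Int(M)$. Therefore the balls miss $\partial E$ for large $n$.
Proposition~\ref{neck} now gives $T=\infty$, a contradiction.

\medskip\noindent{\it Case 2: $I$ is bounded away from zero outside a compact subset of $E$.}
Here we follow an argument of Meeks and Rosenberg~\cite{mr05,mr06}. There are no singular points,
so $E$ is proper in the slab $\{m<x_3<T\}$ by Proposition~\ref{plane}. Apply Lemma~\ref{flat} to
horizontal translates of $E$ and to the plane $P$. It shows that the tangent planes of $E$ become
horizontal as $x_3\to T$. Choose a regular value $t\in(m,T)$ such that $X=E\cap\{x_3\ge t\}$ has
slope less than $1$ everywhere.

We claim that the vertical projection $\pi$ is injective on each component $H$ of $\Int(X)$. The
set $\Gamma=\pi(\partial X)$ is a properly embedded $1$-manifold in $\R^2$. Coorient it toward
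the side onto which $X$ locally projects. As $\R^2$ is simply connected, there is a locally
constant function $j\colon\R^2-\Gamma\to\mathbb Z$ that increases by $1$ at each positive
crossing of $\Gamma$.

For $x\in H$, let $k(x)$ be the finite number of points of $X$ directly below $x$. This number
changes only when $\pi(x)$ crosses $\Gamma$, and then it changes in the same way as $j$. So
$k-j\circ\pi$ is constant on $H-\pi^{-1}(\Gamma)$. Distinct points on a vertical line have
different values of $k$, so $\pi$ is injective on $H-\pi^{-1}(\Gamma)$. Since $\pi$ is open on
$H$, the claim follows.

Thus $H$ is a graph of slope less than $1$, and its area in an intrinsic ball of $E$ of radius
$R$ is at most $\sqrt2\,\pi R^2$. The function $u=x_3-t$ is bounded and harmonic on $H$, and it
vanishes on $\partial H$. For every compactly supported Lipschitz function $\varphi$ on $E$,
\[
\int_H\varphi^2|\nabla u|^2\le4\int_Hu^2|\nabla\varphi|^2 .
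\]
As $E$ is complete, logarithmic cutoffs in the intrinsic distance make the right side tend to
zero. So $x_3$ is constant on $H$, which is impossible.

Both cases are excluded, and $E$ is proper.

\subsection{The end is parabolic.}

After a reflection, the limit end lies above some annular end. Replacing $E$ by a smaller
representative, we may assume that
\begin{equation}\label{low}
x_3\ge-C\log(2+\rho)\quad\text{on }E.
\end{equation}
By items~1 and~2 of Lemma~\ref{order}, $E$ is ascending. Being proper, it has no singular points.
If there are $q_n\in E$ with $|q_n|\to\infty$ and $I(q_n)/|q_n|\to0$, then
Proposition~\ref{neck} with $s_n=|q_n|/2$ shows that $A$ is a punctured disk, as required.

Suppose instead that $I(x)\ge c|x|$ outside a compact set, for some $c>0$. There is a divergent
sequence $y_n\in E$ of points with vertical tangent plane. Otherwise the third component of the
Gauss map would be a nowhere zero Jacobi function on a smaller representative. That
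representative would be stable, and would have finitely many ends by (B1).

Apply Theorem~\ref{cpt} to the surfaces $E/|y_n|$, with $W=\{0\}$. By~\eqref{low} the limit lies
in $\{x_3\ge0\}$, which excludes cases~2 and~3. So the convergence is smooth and the limit
consists of horizontal planes. This is impossible, because the tangent plane at the unit vector
$y_n/|y_n|$ is vertical. The proof of Theorem~\ref{end} is complete. \qed

\section{The proof of Theorem~\ref{main}.}

Since $M$ has finite genus, all its ends have genus zero. Since it has infinitely many ends, it
has at least one limit end.

If $M$ had three simple limit ends, Theorem~\ref{end} would give three disjoint proper
representatives. Their union would be a properly embedded minimal surface with compact boundary
and three limit ends, contrary to Lemma~\ref{order}. This proves item~1.

If $M$ is proper, then it has at most two limit ends by Lemma~\ref{order}. Conversely, suppose it
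has one or two. They are then simple, and $M$ is the union of a compact set, finitely many
annular ends, and one or two representatives as in Theorem~\ref{end}. Each of these pieces is
proper, so $M$ is proper. This proves item~2.

Now suppose that the set of limit ends is countable. It is a compact metrizable space, so its
isolated points are dense in it by Baire's theorem. By item~1 there are at most two isolated
points, and so there are no other points. This gives (A), and item~2 gives (B).

Suppose there are two limit ends, and let $G$ be an annular end. By item~3 of Lemma~\ref{order},
one limit end lies above $G$ and the other lies below it. By item~2 of that lemma and its mirror
image, the growth of $G$ is both nonpositive and nonnegative. This proves (C).

By the decomposition of $M$ above and Theorem~\ref{end}, $M$ is conformally a compact surface
with a countable compact subset of its interior removed. Such a subset is polar. Hence $M$ is
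recurrent if $\partial M=\varnothing$, and otherwise $\partial M$ has full harmonic measure. This
proves (E) and the recurrence in (D).

Finally, Theorem~1 in~\cite{mpr2} states that a properly embedded minimal surface of finite genus
without boundary cannot have exactly one limit end. As in~\cite{mpr}, this gives the remaining
assertion of (D). \qed

\begin{thebibliography}{99}

\bibitem{cm4} T. H. Colding and W. P. Minicozzi II, The space of embedded minimal surfaces of
fixed genus in a 3-manifold IV; Locally simply connected, {\it Ann. of Math.} 160 (2004).

\bibitem{cmcy} T. H. Colding and W. P. Minicozzi II, The Calabi-Yau conjectures for embedded
surfaces, {\it Ann. of Math.} 167 (2008).

\bibitem{cm5} T. H. Colding and W. P. Minicozzi II, The space of embedded minimal surfaces of
fixed genus in a 3-manifold V; Fixed genus, {\it Ann. of Math.} 181 (2015).

\bibitem{col} P. Collin, Topologie et courbure des surfaces minimales proprement plong\'ees de
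$\R^3$, {\it Ann. of Math.} 145 (1997).

\bibitem{ckmr} P. Collin, R. Kusner, W. H. Meeks III and H. Rosenberg, The topology, geometry and
conformal structure of properly embedded minimal surfaces, {\it J. Differential Geom.} 67 (2004).

\bibitem{fc} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in
three-manifolds, {\it Invent. Math.} 82 (1985).

\bibitem{fcs} D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces
in 3-manifolds of nonnegative scalar curvature, {\it Comm. Pure Appl. Math.} 33 (1980).

\bibitem{fm} C. Frohman and W. H. Meeks III, The ordering theorem for the ends of properly
embedded minimal surfaces, {\it Topology} 36 (1997).

\bibitem{hm} D. Hoffman and W. H. Meeks III, The strong halfspace theorem for minimal surfaces,
{\it Invent. Math.} 101 (1990).

\bibitem{lar} R. Langevin and H. Rosenberg, A maximum principle at infinity for minimal surfaces
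and applications, {\it Duke Math. J.} 57 (1988).

\bibitem{lr} F. J. L\'opez and A. Ros, On embedded complete minimal surfaces of genus zero,
{\it J. Differential Geom.} 33 (1991).

\bibitem{mp} W. H. Meeks III and J. P\'erez, Embedded minimal surfaces of finite topology,
{\it J. Reine Angew. Math.} 753 (2019).

\bibitem{mpr2} W. H. Meeks III, J. P\'erez and A. Ros, The geometry of minimal surfaces of finite
genus II; nonexistence of one limit end examples, {\it Invent. Math.} 158 (2004).

\bibitem{mprp} W. H. Meeks III, J. P\'erez and A. Ros, Properly embedded minimal planar domains,
{\it Ann. of Math.} 181 (2015).

\bibitem{mprs} W. H. Meeks III, J. P\'erez and A. Ros, Local removable singularity theorems for
minimal laminations, {\it J. Differential Geom.} 103 (2016).

\bibitem{mprl} W. H. Meeks III, J. P\'erez and A. Ros, The local picture theorem on the scale of
topology, {\it J. Differential Geom.} 109 (2018).

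\bibitem{mprb} W. H. Meeks III, J. P\'erez and A. Ros, Bounds on the topology and index of
minimal surfaces, {\it Acta Math.} 223 (2019).

\bibitem{mpr} W. H. Meeks III, J. P\'erez and A. Ros, The embedded Calabi-Yau conjecture for
finite genus, {\it Duke Math. J.} 170 (2021). Numbering refers to arXiv:1806.03104.

\bibitem{mr05} W. H. Meeks III and H. Rosenberg, The uniqueness of the helicoid,
{\it Ann. of Math.} 161 (2005).

\bibitem{mr06} W. H. Meeks III and H. Rosenberg, The minimal lamination closure theorem,
{\it Duke Math. J.} 133 (2006).

\bibitem{msy} W. H. Meeks III, L. Simon and S. T. Yau, Embedded minimal surfaces, exotic spheres,
and manifolds with positive Ricci curvature, {\it Ann. of Math.} 116 (1982).

\bibitem{mt} W. H. Meeks III and G. Tinaglia, Limit lamination theorems for $H$-surfaces,
{\it J. Reine Angew. Math.} 748 (2019).

\bibitem{my} W. H. Meeks III and S. T. Yau, The existence of embedded minimal surfaces and the
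problem of uniqueness, {\it Math. Z.} 179 (1982).

\bibitem{pe} J. P\'erez, Minimal surfaces of finite genus: classification, dynamics and
laminations, arXiv:2510.12319.

\bibitem{pr} J. P\'erez and A. Ros, Some uniqueness and nonexistence theorems for embedded
minimal surfaces, {\it Math. Ann.} 295 (1993).

\bibitem{sch} R. Schoen, Estimates for stable minimal surfaces in three-dimensional manifolds,
{\it Ann. of Math. Stud.} 103, Princeton University Press, 1983.

\bibitem{wh} B. White, Controlling area blow-up in minimal or bounded mean curvature varieties,
{\it J. Differential Geom.} 102 (2016).

\end{thebibliography}

\end{document}
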